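\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Classification of rigid elastic solids in relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all relativistic elastic laws for which, in every state and direction, one sound wave travels at the speed of light and the other two have real, smaller speeds. Assuming neither isotropy nor anything about polarizations, we show that the energy density must be an affine function of the minors of the strain. We then determine the most rigid of these materials under compression. If the Poisson ratio is required to be nonnegative, it is the stiff ultra-rigid material of Karlovini and Samuelsson. If only the energy density is required to be nonnegative, it is a strictly more rigid solid, whose Lagrangian is that of the Skyrme model.
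\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Causality limits how strongly a body can resist deformation, because its sound waves cannot overtake light. The closest that relativity comes to a rigid body is therefore an elastic medium which reaches this limit. Within the theory of relativistic elasticity \cite{CQ72, BS03}, several such media have been proposed, among them Christodoulou's hard phase fluid \cite{Christodoulou95}, the Brotas solid \cite{Bento85} and the stiff ultra-rigid equation of state (SUREOS) of Karlovini and Samuelsson \cite{KS04}.

Two works are particularly close to ours. Karlovini and Samuelsson \cite{KS04} found all {\em isotropic} laws whose longitudinal speed along the {\em principal} directions is constant (see also \cite{ANPR24}). They also proved that the SUREOS material carries a longitudinal wave at the speed of light in every direction, its other waves being slower. Nat\'ario \cite{Natario19} asked which material is the most rigid. Assuming isotropy and a nonnegative Poisson ratio, he arrived at a one-parameter family of Lagrangians, and selected the SUREOS material from it by comparing transverse speeds under large uniform compression. Causality and hyperbolicity of related polynomial Lagrangians have been studied in \cite{Gibbons03, Wong11}, and recently in the polyconvex setting of \cite{LeFloch26}.

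This paper treats both the classification and the comparison for arbitrary elastic laws, arbitrary directions and finite strains. Section~\ref{elasticity} derives the speeds of sound and defines rigidity in terms of these speeds alone. In Section~\ref{laws} we prove that a rigid law is affine in the minors of the strain (Theorem~\ref{classification}). The main difficulty is that the fastest wave need not be longitudinal: there is a second class of rigid laws, which exists locally, and we show that none of its members remains stable under compression. Section~\ref{solids} gives the energy conditions and Poisson ratios of rigid solids, and shows that all their shocks are characteristic. In Section~\ref{comparison} we prove that, for each lower bound on the Poisson ratio, a single isotropic solid maximizes both transverse speeds in every compressed state and every direction, and that anisotropy cannot improve the slowest speed (Theorem~\ref{optimal}). The bound $\nu\geq0$ gives the SUREOS material, which extends the main result of \cite{Natario19}. However, the energy conditions only require $\nu\geq-\frac12$, and the resulting optimal solid has faster transverse waves than the SUREOS material in every state. Section~\ref{conclusions} contains a summary.

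The speed of light is set to $1$. We write $\Sym$ for the real symmetric $3\times3$ matrices, $X\cdot Y=\tr(XY)$ and $m\odot\kappa=m\otimes\kappa+\kappa\otimes m$. For $M\in\Sym$ we put $M(m,\kappa)=m^TM\kappa$ and $M(m)=M(m,m)$. Inequalities between matrices are inequalities between quadratic forms.

\section{Relativistic elasticity}\label{elasticity}

\subsection{Elastic laws}

We describe a medium in Minkowski's spacetime by three scalar fields $\bar x^i$ which label the worldlines of its particles. Its {\em state}, or strain, is the positive definite matrix
\begin{equation}
H=(h^{ij}), \qquad h^{ij}=g^{\mu\nu}\partial_\mu\bar x^i\partial_\nu\bar x^j .
\end{equation}
An {\em elastic law} is a $C^3$ function $\rho$ on an open set $\Omega$ of states. It gives the rest energy density, and also the Lagrangian $\cL=\rho(H)$. The eigenvalues of $H$ are the squared contraction factors, and we call a state {\em compressed} if $H\geq I$. The law is {\em isotropic} if $\rho(RHR^T)=\rho(H)$ for all rotations $R$. As in \cite{Natario19}, we put
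\begin{equation}
\lambda_0=\det H,\qquad \lambda_1=\tr H,\qquad \lambda_2=\tr\cof H .
\end{equation}

\subsection{Speeds of sound}

At a given state, let $M\in\Sym$ be the gradient of $\rho$, and define
\begin{equation}
Q(X,Y)=\tfrac12\rho''(H)[X,Y], \qquad q(m,\kappa)=-Q(m\odot\kappa,m\odot\kappa).
\end{equation}
Note that $q(m,\kappa)=q(\kappa,m)$. In a suitable rest frame, the homogeneous solution with strain $H$ is $\bar x=Ux$, where $U=H^{1/2}$, and its pressure tensor is
\begin{equation}\label{pressure}
(T^{ij})=2UMU-\rho I .
\end{equation}
For a unit vector $k$, the perturbation $\bar x=U\left(x+\xi(t,k\cdot x)\right)$ has strain
\begin{equation}
U\left(I+k\odot\xi'+\xi'\otimes\xi'-\dot\xi\otimes\dot\xi\right)U .
\end{equation}
The quadratic part of the Lagrangian is therefore $-W(\dot\xi)+W(\xi')-D(\xi',k)$, where
\begin{equation}
W(v)=M(Uv), \qquad D(v,k)=q(Uv,Uk).
\end{equation}
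If the inertia $W$ is positive definite, the squared speeds of sound $c_1^2\geq c_2^2\geq c_3^2$ in the direction $k$ are the eigenvalues of $W-D(\cdot,k)$ with respect to $W$. Equivalently, they are the min-max values in $v$ of
\begin{equation}\label{rayleigh}
\boxed{c^2(v,k)=1-\frac{D(v,k)}{W(v)}}\,\,.
\end{equation}
A wave is {\em longitudinal} if its polarization $v$ is parallel to $k$.

\subsection{Rigidity}

We call a law {\em rigid} on $\Omega$ if $M>0$ and
\begin{equation}\label{rigid}
1=c_1^2>c_2^2\geq c_3^2\geq0
\end{equation}
in every state of $\Omega$ and every direction. Given $M>0$, and setting $m=Uv$, $\kappa=Uk$, this amounts to two conditions:
\begin{itemize}
\item[(R1)] for each $\kappa\neq0$, the quadratic form $q(\cdot,\kappa)$ is nonnegative and has a one-dimensional kernel;
\item[(R2)] $q(m,\kappa)\leq M(m)\,H^{-1}(\kappa)$ for all $m$ and $\kappa$.
\end{itemize}
Condition (R2) says that the speeds are real, which is what we mean by stability.

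We say that a nonempty $\Omega$ is {\em closed under compression} if $H+Z\in\Omega$ whenever $H\in\Omega$ and $Z\geq0$. Such a set is connected, since any $H,H'\in\Omega$ are joined by segments to $H+H'$. Examples are the cone of all states, and the set $\{H>\varepsilon I\}$, which models a material that breaks under tension.

\section{Rigid elastic laws}\label{laws}

\begin{theorem}\label{classification}
Let $\Omega$ be closed under compression and let $\rho$ be rigid on $\Omega$. Then the fastest wave is always longitudinal, and there are constants $a,d\in\bbR$ and $A,B\in\Sym$ such that
\begin{equation}\label{minors}
\boxed{\rho=a+A\cdot H+B\cdot\cof H+d\det H}\,\,.
\end{equation}
Moreover, a law of this form is rigid on the cone of all states if and only if
\begin{equation}\label{signs}
A\geq0,\qquad B\geq0,\qquad d\geq0,\qquad B+dI>0 .
\end{equation}
\end{theorem}

The proof occupies Sections~\ref{polarization}--\ref{coefficients}.

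\subsection{Polarization of the fastest wave}\label{polarization}

\begin{lemma}\label{involution}
Assume (R1). In each state there is a unique matrix $J$, with $J^2=I$ and $\det J=1$, such that $J\kappa$ spans the kernel of $q(\cdot,\kappa)$ for all $\kappa\neq0$. It is a $C^1$ function of $H$, and
\begin{equation}\label{cross}
q(m,\kappa)=P(m\times J\kappa)
\end{equation}
for some positive definite quadratic form $P$.
\end{lemma}

\begin{proof}
The matrix of $q(\cdot,\kappa)$ has rank two for every real $\kappa\neq0$. Its adjugate is thus a symmetric rank one matrix whose entries are quartic forms in $\kappa$. Dividing a nonzero column by the greatest common divisor of its entries, we obtain a vector $w(\kappa)$ of coprime forms of some degree $j$. By unique factorization and symmetry, the adjugate equals $f\,w\otimes w$ for a polynomial $f$. Hence $j\leq2$, and $w(\kappa)$ is nonzero and spans the kernel for every real $\kappa\neq0$.

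Since $q(\kappa,w(\kappa))=q(w(\kappa),\kappa)=0$, the map $[\kappa]\mapsto[w(\kappa)]$ is a continuous involution of $\bbR P^2$, and so a homeomorphism. If $j$ were even, $w/|w|$ would lift it to $S^2$, producing a section of the double cover $S^2\to\bbR P^2$. This is impossible, so $w(\kappa)=J\kappa$ with $J$ invertible. Every vector is an eigenvector of $J^2$, which is therefore scalar, and the normalization $\det J=1$ gives $J^2=I$. The matrix $J$ is determined smoothly by the kernels at four fixed directions in general position. These are eigenspaces of simple eigenvalues, and so they are $C^1$ in $H$.

Finally, $q(m,J\kappa)$ is invariant under $m\mapsto m+s\kappa$ and, by the symmetry of $q$, under $\kappa\mapsto\kappa+sm$. These substitutions generate $SL(2,\bbR)$. By the first fundamental theorem of invariant theory \cite{Weyl39}, a polynomial in $(m,\kappa)$ with this invariance is a polynomial in the components of $m\times\kappa$. Here it must be a quadratic form $P$, which gives \eqref{cross}, and $P>0$ by (R1).
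\end{proof}

The trace of $J$ is $3$ or $-1$, and so it is constant on $\Omega$. In the first case $J=I$ and the fastest wave is longitudinal. We call the second case {\em anomalous}, after the similar polarizations known in linear anisotropic elasticity \cite{HS87}.

\subsection{The anomalous case}\label{anomalous}

Suppose that $J$ has a fixed vector $p\neq0$ and acts as $-1$ on a plane $\ell$. Every $X\in\Sym$ can be written uniquely as
\begin{equation}
X=X_\ell+p\odot y+t\,p\otimes p,
\end{equation}
where $X_\ell$ is a symmetric tensor over $\ell$, $y\in\ell$ and $t\in\bbR$. Choose a basis $(e_1,e_2,p)$ with $e_1,e_2\in\ell$. Up to a fixed linear isomorphism, the components of $m\times J\kappa$ are
\begin{equation}
m_1\kappa_3+m_3\kappa_1,\qquad m_2\kappa_3+m_3\kappa_2,\qquad m_1\kappa_2-m_2\kappa_1 .
\end{equation}
The first two are even under $m\leftrightarrow\kappa$ and the third is odd, so $P$ does not couple the third to the others. For $X=m\odot\kappa$, the first two are the components of $y$, and the square of the third is $-\det X_\ell$.

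Now $q$ determines $Q$. Indeed, if $q=0$ then $Q(\kappa\otimes\kappa,\kappa\otimes\kappa)=0$. Replacing $\kappa$ by $\kappa+sm$ and taking the coefficient of $s^2$ gives $Q(\kappa\otimes\kappa,m\otimes m)=0$, whence $Q=0$. We conclude that
\begin{equation}\label{normalform}
Q(X,X')=\gamma\,\Delta(X,X')-N(y,y'),
\end{equation}
where $\gamma>0$, $N$ is positive definite on $\ell$, and $\Delta$ is the symmetric bilinear form with $\Delta(X,X)=\det X_\ell$. In particular, the subspaces
\begin{equation}
\cE=\{X:y=0\}=\{X:JXJ^T=X\},\qquad \cO=\{p\odot y:y\in\ell\}
\end{equation}
are $Q$-orthogonal.

We will show that $\Omega$ is ruled by straight lines along which $J$ is constant, and then follow these lines to infinity. This strategy is familiar from the theory of flat hypersurfaces \cite{HN59}.

\begin{lemma}\label{ruling}
In the anomalous case, let $H\in\Omega$ and $Z\in\cE(H)$. As long as the line $H+sZ$ remains in $\Omega$, the matrix $J$ is constant along it, and
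\begin{equation}\label{affineM}
M_{H+sZ}\cdot X=M_H\cdot X+2s\,Q_H(Z,X)\qquad\text{for all }X\in\Sym .
\end{equation}
\end{lemma}

\begin{proof}
At states near $H$, the eigenspaces of $J$ are spanned by vectors $\Gamma e_i=e_i+\theta(e_i)p$ and $\Gamma p=p+u$. Here $\theta\in\ell^*$ and $u\in\ell$ are $C^1$ functions of the state which vanish at $H$. At these states $Q(\Gamma X\Gamma^T,\Gamma X'\Gamma^T)$ is given by the right-hand side of \eqref{normalform}, with $C^1$ coefficients $\gamma$ and $N$.

Differentiate this identity at $H$ in an arbitrary direction $Z$. Write $\Gamma_Z,\theta_Z,u_Z$ for the derivatives of $\Gamma,\theta,u$, and put $C=\frac12\rho'''(H)$. The map $X\mapsto\Gamma_ZX+X\Gamma_Z^T$ sends $\cE$ to $\cO$ and $\cO$ to $\cE$:
\begin{align}
X_\ell+t\,p\otimes p&\mapsto p\odot(X_\ell\theta_Z+tu_Z),\\
p\odot y&\mapsto u_Z\odot y+2\theta_Z(y)\,p\otimes p .
\end{align}
Therefore, for $X=X_\ell+t\,p\otimes p$ and $X'$ in $\cE$, and $y\in\ell$,
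\begin{align}
C(Z,X,X')&=d\gamma(Z)\,\Delta(X,X'),\label{C1}\\
C(Z,X,p\odot y)&=N(X_\ell\theta_Z+tu_Z,y)-\gamma\,\Delta(X,u_Z\odot y).\label{C2}
\end{align}

Now let $Z\in\cE$. Since $C$ is totally symmetric, \eqref{C1} shows that \eqref{C2} is also equal to $d\gamma(p\odot y)\,\Delta(Z,X)$. Taking $X=p\otimes p$ gives $u_Z=0$. It follows that $X_\ell\theta_Z=0$ whenever $\Delta(Z,X_\ell)=0$. Such $X_\ell$ form a space of dimension at least two, whereas the symmetric $2\times2$ matrices annihilating a given nonzero covector form a line. Hence $\theta_Z=0$. Thus $dJ(Z)=0$, and \eqref{C2} vanishes.

The symmetry of \eqref{C1} also gives $d\gamma(Z)\Delta(X,X)=d\gamma(X)\Delta(Z,X)$ for $X\in\cE$. The form $\Delta$ is nondegenerate on the three-dimensional space of the $X_\ell$, so it has no null plane. We can therefore choose $X$ with $\Delta(Z,X)=0\neq\Delta(X,X)$, obtaining $d\gamma(Z)=0$. Altogether, in every state,
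\begin{equation}\label{flat}
dJ(Z)=0\quad\text{and}\quad C(Z,Z,\cdot)=0\qquad\text{for all }Z\in\cE .
\end{equation}

For fixed $Z\in\cE(H)$, consider the $C^1$ vector field $\frac12(Z+JZJ^T)$ on $\Omega$, which takes values in $\cE$. By \eqref{flat}, $J$ is constant along its integral curve through $H$. The field then equals $Z$ along this curve, which is thus the line $H+sZ$. The second equation in \eqref{flat} says that $M$ is affine along this line, proving \eqref{affineM}.
\end{proof}

\begin{lemma}\label{exclusion}
A rigid law on a set which is closed under compression is not anomalous.
\end{lemma}

\begin{proof}
Suppose that it is. We first prove that the line $\bbR p$ does not depend on the state. Let $H_\varepsilon=H+\varepsilon Y$, with $H\in\Omega$ and $Y\in\Sym$ arbitrary. Let $J_\varepsilon=J(H_\varepsilon)$, choose its fixed vector $p_\varepsilon$ to be $C^1$ in $\varepsilon$, and set
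\begin{equation}
Z_\varepsilon=I+J_\varepsilon J_\varepsilon^T\in\cE(H_\varepsilon).
\end{equation}
Since $Z_\varepsilon>0$, the states $H_\varepsilon+sZ_\varepsilon$ lie in $\Omega$ for all $s\geq0$. By \eqref{normalform} we have $Q_{H_\varepsilon}(Z_\varepsilon,p_\varepsilon\odot\kappa)=0$ for every vector $\kappa$. Hence Lemma~\ref{ruling} gives
\begin{equation}\label{conserved}
M_{H_\varepsilon+sZ_\varepsilon}(p_\varepsilon,\kappa)=M_{H_\varepsilon}(p_\varepsilon,\kappa).
\end{equation}

From now on $Z$ and $p$ are evaluated at $\varepsilon=0$, a prime is the $\varepsilon$-derivative there, and a subscript $s$ refers to the state $H+sZ$. All these states have the same $p$ and $\ell$. For $\kappa\in\ell$, condition (R2) and \eqref{conserved} yield
\begin{equation}\label{decay}
N_s(\kappa,\kappa)=q_s(p,\kappa)\leq M_s(p)\,(H+sZ)^{-1}(\kappa)\leq\frac1s\,M_0(p)\,Z^{-1}(\kappa).
\end{equation}
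On the other hand, differentiating \eqref{conserved} in $\varepsilon$ shows that
\begin{equation}
Q_s(Y+sZ',p\odot\kappa)+M_s(p',\kappa)
\end{equation}
is independent of $s$. For $\kappa\in\ell$, the first term is bounded as $s\to\infty$, by \eqref{normalform} and \eqref{decay}. By \eqref{affineM}, the second term is
\begin{equation}
M_0(p',\kappa)+s\,\gamma_0\,\Delta(Z,u\odot\kappa),
\end{equation}
where $u$ is the component of $p'$ in $\ell$. Taking $\kappa=u$, we must therefore have
\begin{equation}
0=\Delta(Z,u\odot u)=Z_{11}u_2^2-2Z_{12}u_1u_2+Z_{22}u_1^2 .
\end{equation}
As $Z>0$, this forces $u=0$. Since $Y$ was arbitrary and $\Omega$ is connected, $p$ can be taken to be a constant vector.

By \eqref{normalform}, $Q(p\otimes p,\cdot)=0$ in every state. Consequently $M_{H+t\,p\otimes p}=M_H$ for all $H\in\Omega$ and $t\geq0$, and differentiating in $H$ gives $Q_{H+t\,p\otimes p}=Q_H$. Take a nonzero $\kappa\in\ell(H)$ and apply (R2) at $H+t\,p\otimes p$:
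\begin{equation}
0<q_H(\kappa,p)\leq M_H(\kappa)\,(H+t\,p\otimes p)^{-1}(p)\leq\frac1t\,M_H(\kappa).
\end{equation}
This is a contradiction for large $t$.
\end{proof}

\subsection{The longitudinal case}\label{longitudinal}

We now know that $J=I$. Thus $q(\kappa,\kappa)=0$, which means that $\rho$ is affine along every direction $\kappa\otimes\kappa$. Functions with this property are known to be combinations of minors \cite{BCO81}; we include a short proof.

In coordinates associated with a basis of $\Sym$ made of rank one matrices, $\rho$ is locally affine in each variable. Since $\Omega$ is connected, $\rho$ is a polynomial. Each homogeneous part $\rho_j$ is again affine along rank one directions. Writing $X=\sum_i x_i\,e_i\otimes e_i$ in an eigenbasis, we see that $\rho_j(X)$ is homogeneous of degree $j$ and affine in each of $x_1,x_2,x_3$. Hence $\rho_j=0$ for $j>3$, the part $\rho_3$ vanishes on singular matrices, and $\rho_2$ vanishes on matrices of rank one.

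If $X$ has distinct eigenvalues, the cubic polynomials $\rho_3(X-tI)$ and $\rho_3(I)\det(X-tI)$ in $t$ agree at three points and have the same coefficient of $t^3$. So $\rho_3$ is a multiple of the determinant. Evaluation at $\kappa\otimes\kappa$ maps the $21$-dimensional space of quadratic forms on $\Sym$ onto the $15$-dimensional space of quartic forms in $\kappa$. Its kernel is therefore spanned by the six entries of $\cof X$, and it contains $\rho_2$. This proves \eqref{minors}.

\subsection{The coefficients}\label{coefficients}

For a law of the form \eqref{minors} we have
\begin{equation}
\rho(UXU)=a+\hat A\cdot X+\hat B\cdot\cof X+\hat d\det X,
\end{equation}
with $\hat A=UAU$, $\hat B=\lambda_0\,U^{-1}BU^{-1}$ and $\hat d=\lambda_0d$. We expand this about $X=I$ using
\begin{align}
\cof(I+X)&=I+(\tr X)I-X+\cof X,\\
\det(I+X)&=1+\tr X+\tr\cof X+\det X,\\
\cof(v\odot k)&=-(v\times k)\otimes(v\times k).
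\end{align}
Given unit vectors $v$ and $k$, choose an orthonormal frame $(v,e,z)$ with $k=v\cos\varphi+e\sin\varphi$. The result is\footnote{For isotropic laws of this kind, equivalent expressions appear in \cite{KS04, LeFloch26}.}
\begin{equation}\label{WD}
W(v)=\hat A(v)+\hat B(e)+\hat B(z)+\hat d,\qquad D(v,k)=\left(\hat B(z)+\hat d\right)\sin^2\varphi .
\end{equation}

If the law is rigid on the whole cone, then (R1) gives $\hat B+\hat dI>0$, that is, $B+dH>0$, for every $H>0$. Taking $H\to0$, $H\to\infty$ and $H=I$ yields the last three conditions in \eqref{signs}. The first follows because $M\to A$ as $H\to0$.

Conversely, \eqref{signs} implies that $d>0$ or $B>0$, so that $\hat B+\hat dI>0$ in every state. Then $W>0$, and \eqref{rayleigh} becomes
\begin{equation}\label{Phi}
\boxed{c^2(v,k)=1-\frac{\sin^2\varphi}{1+\Phi}\,,\qquad \Phi=\frac{\hat A(v)+\hat B(e)}{\hat B(z)+\hat d}\geq0}\,\,.
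\end{equation}
This lies in $[0,1]$, and equals $1$ exactly when $v$ is parallel to $k$. The proof of Theorem~\ref{classification} is complete. \qed

\subsection{Necessity of the hypotheses}

Closure under compression cannot be omitted. With $X=H-I$, consider
\begin{equation}
\rho=\lambda_1-1+\tfrac12\left(X_{11}X_{22}-X_{12}^2-X_{13}^2-X_{23}^2\right).
\end{equation}
Here $q(m,\kappa)=\frac12|m\times J\kappa|^2$ with $J=\operatorname{diag}(-1,-1,1)$. At $H=I$ the law is unstressed, and its squared speeds are $1,\frac12,\frac12$ in every direction, exactly as for the SUREOS material. It is thus rigid near $I$, but it is anomalous.

The strict inequality in \eqref{rigid} is also needed. The law $\rho=\lambda_1^{3/4}$ has $D/W=H(v,k)^2/(2\lambda_1H(v))\leq\frac12$. In all states it has real speeds with $c_1=c_2=1$, and it is not of the form \eqref{minors}.

\section{Rigid solids}\label{solids}

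By a {\em rigid solid} we mean a law which is rigid on the cone of all states and unstressed at $H=I$, with relaxed density $\rho_0=\rho(I)$. By \eqref{pressure}, the second condition reads
\begin{equation}\label{relaxed}
A-B+(\tr B+d)I=\frac{\rho_0}2I .
\end{equation}
Setting $\alpha=\frac13\tr A$ and $\beta=\frac13\tr B$, we obtain
\begin{equation}\label{traces}
\alpha+2\beta+d=\frac{\rho_0}2,\qquad a=\beta+d-\alpha .
\end{equation}
Rigid solids therefore depend on the eight parameters $\rho_0$, $B$ and $d$. The isotropic ones are
\begin{equation}\label{isotropic}
\rho=a+\alpha\lambda_1+\beta\lambda_2+d\lambda_0,
\end{equation}
in agreement with \cite{KS04}. The one-parameter family of \cite{Natario19} is the case $\alpha=d$. It contains the SUREOS material ($\alpha=d=0$) and the Brotas solid ($\alpha=\beta=d$).

\subsection{Energy conditions}

\begin{proposition}\label{energy}
For a rigid solid the following are equivalent:
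\begin{itemize}
\item[(i)] $a\geq0$;
\item[(ii)] $\rho\geq0$ in all states;
\item[(iii)] the dominant energy condition holds in all states;
\item[(iv)] the relaxed state minimizes the energy per particle $\rho/\sqrt{\lambda_0}$.
\end{itemize}
\end{proposition}

\begin{proof}
Each of (iii) and (iv) implies (ii), which implies (i) on letting $H\to0$. Assume (i). Since $\rho$ is affine along rank one directions, every unit vector $v$ satisfies
\begin{equation}
\rho(H)-W(v)=\rho(H-Uv\otimes Uv)\geq0,
\end{equation}
where we used \eqref{signs} and $H-Uv\otimes Uv\geq0$. By \eqref{pressure}, the pressures $2W(v)-\rho$ lie in $[-\rho,\rho]$, which is (iii).

In an eigenbasis of $H$, the law \eqref{minors} is a combination of the monomials $1$, $x_i$, $x_ix_j$ and $x_1x_2x_3$ in the eigenvalues. Its coefficients are nonnegative and add up to $\rho_0$. By \eqref{relaxed}, the coefficients of the monomials containing a given $x_i$ add up to $\rho_0/2$. The weighted inequality between arithmetic and geometric means then gives $\rho\geq\rho_0\sqrt{x_1x_2x_3}$, which is (iv).
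\end{proof}

For isotropic laws, the implication from (i) to (iii) is known from work on Skyrme-type Lagrangians \cite{Gibbons03, Wong11}.

\subsection{Poisson ratio}

We refer to $c_2$ and $c_3$ as the transverse speeds. Let $\tau$ be the average of $\frac12(c_2^2+c_3^2)$ over all directions in the relaxed state. There $W=\frac{\rho_0}2I$, and \eqref{WD} shows that $1-c_2^2$ and $1-c_3^2$ are the eigenvalues of $\frac2{\rho_0}(B+dI)$ restricted to $k^\perp$. Using \eqref{traces}, we find
\begin{equation}\label{tau}
\boxed{\tau=\frac{\alpha+\beta}{\alpha+2\beta+d}=\frac23-\frac{2(a+d)}{3\rho_0}}\,\,.
\end{equation}
For an isotropic solid, $\tau$ is the squared transverse speed at rest. The Poisson ratio and the shear and bulk moduli are then \cite{Natario19}
\begin{equation}
\nu=\frac{1-2\tau}{2(1-\tau)},\qquad G=\tau\rho_0,\qquad K=\left(1-\frac43\tau\right)\rho_0 .
\end{equation}
The assumption $\nu\geq0$ of \cite{Natario19} is thus $\tau\leq\frac12$. By contrast, the conditions of Proposition~\ref{energy} only give $\tau\leq\frac23$, or $\nu\geq-\frac12$.

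\subsection{Waves of finite amplitude}

Let $F=(\partial_\mu\bar x^i)$, and fix a spacetime covector $\eta$. By the Cauchy--Binet formula, each minor of $H$ is a quadratic form in the minors of $F$. The minors of $F+m\otimes\eta$ are affine in $m$. For any law \eqref{minors}, the function $\cL(F+m\otimes\eta)$ is therefore a polynomial of degree at most two in $m$. Its Hessian $S$ is the principal symbol at $\eta$, and it is the same for all the configurations $F+m\otimes\eta$.

It follows that, for $\bar x=Fx+\xi(\eta_\mu x^\mu)$, the nonlinear Euler--Lagrange equations reduce to the linear equation $(S\xi')'=0$. Every sound wave of a rigid solid can thus be given an arbitrary Lipschitz profile, provided that $H$ stays positive, and it propagates without distortion. Likewise, the Rankine--Hugoniot condition of these equations for a jump from $F$ to $F+m\otimes\eta$ is $Sm=0$, so every shock front is characteristic on both sides. Shocks in rigid rods and in balls of rigid fluid were studied in \cite{CN19}.

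\section{Which is the most rigid solid?}\label{comparison}

For $0<\sigma<1$, define the isotropic rigid solid
\begin{equation}\label{extremal}
\rho_\sigma=\frac{\rho_0}2\times
\begin{cases}
\sigma\lambda_2+(1-2\sigma)\lambda_0+1-\sigma & \text{if }\sigma\leq\frac12,\\[2pt]
(2\sigma-1)\lambda_1+(1-\sigma)\lambda_2+2-3\sigma & \text{if }\sigma\geq\frac12 .
\end{cases}
\end{equation}
It has $\tau=\sigma$. We denote its speeds by $c_{j,\sigma}$.

\begin{theorem}\label{optimal}
Let $\rho$ be a rigid solid with relaxed density $\rho_0$ and $\tau\leq\sigma$. Let $H\geq I$, and let $k$ be any direction.
\begin{itemize}
\item[(i)] If $\rho$ is isotropic, then
\begin{equation}
c_2(H,k)\leq c_{2,\sigma}(H,k),\qquad c_3(H,k)\leq c_{3,\sigma}(H,k).
\end{equation}
Both inequalities are strict if $H>I$ and $\rho\neq\rho_\sigma$.
\item[(ii)] In general, there is a rotation $R$ such that
\begin{equation}
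c_3(RHR^T,Rk)\leq c_{3,\sigma}(H,k).
\end{equation}
If $H=n^2I$ with $n>1$, and $\rho\neq\rho_\sigma$, then $R$ can be chosen so that the inequality is strict.
\end{itemize}
\end{theorem}

\subsection{Isotropic solids under compression}

We first prove (i). For the law \eqref{isotropic} we have $\hat A=\alpha H$ and $\hat B=\beta\cof H$, so that \eqref{Phi} gives
\begin{equation}\label{Phiiso}
\Phi=\frac{H(v)}{(\cof H)(z)}\cdot\frac{\alpha+\beta r_1}{\beta+dr_2},
\end{equation}
where
\begin{equation}
r_1=\frac{(\cof H)(e)}{H(v)}=\min_{t\in\bbR}H(z+tv),\qquad r_2=\frac{\det H}{(\cof H)(z)}=\frac1{H^{-1}(z)} .
\end{equation}
Both numbers are at least the smallest eigenvalue of $H$. Hence $r_1,r_2\geq1$, with strict inequalities if $H>I$. Only the second factor in \eqref{Phiiso} depends on the material. By \eqref{tau}, the hypothesis $\tau\leq\sigma$ reads
\begin{equation}\label{constraint}
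(1-\sigma)\alpha+(1-2\sigma)\beta\leq\sigma d .
\end{equation}

If $\sigma\geq\frac12$, put $\chi=(2\sigma-1)/(1-\sigma)\geq0$. The second factor for $\rho_\sigma$ is $r_1+\chi$, and
\begin{align}
&(r_1+\chi)(\beta+dr_2)-(\alpha+\beta r_1)\nonumber\\
&\qquad=\left[\chi\beta+(1+\chi)d-\alpha\right]+d\left[r_2(r_1+\chi)-(1+\chi)\right].
\end{align}
If $\sigma\leq\frac12$, put $\chi=(1-2\sigma)/\sigma\geq0$. The second factor for $\rho_\sigma$ is $r_1/(1+\chi r_2)$, and
\begin{align}
&r_1(\beta+dr_2)-(\alpha+\beta r_1)(1+\chi r_2)\nonumber\\
&\qquad=r_1r_2\left[d-(1+\chi)\alpha-\chi\beta\right]+\alpha\left[r_1r_2-1+\chi r_2(r_1-1)\right].
\end{align}
In each case the first bracket is nonnegative by \eqref{constraint}, and the second because $r_1,r_2\geq1$. Hence $c^2(v,k)\leq c^2_\sigma(v,k)$ for every $v$, and the min-max principle gives the two inequalities.

If $r_1,r_2>1$, equality requires $\tau=\sigma$, together with $d=0$ in the first case or $\alpha=0$ in the second. By \eqref{traces}, this means $\rho=\rho_\sigma$. For any other solid, $c^2(v,k)<c^2_\sigma(v,k)$ whenever $v$ is not parallel to $k$. The plane spanned by the two slower polarizations of $\rho_\sigma$ does not contain $k$. Taking the maximum and the minimum of $c^2(\cdot,k)$ on this plane shows that both inequalities are strict. \qed

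\subsection{Anisotropic solids under compression}

To prove (ii), let $\bar\rho$ be the average of the laws $\rho_R(H)=\rho(RHR^T)$ over all rotations. This is the isotropic rigid solid \eqref{isotropic}, and it has the same $\rho_0$ and $\tau$ as $\rho$. Let $c_*=c_{3,\sigma}(H,k)$, and let $v$ be a corresponding polarization of $\rho_\sigma$. The proof of (i) shows that
\begin{equation}
D(v,k)-(1-c_*^2)W(v)\geq0
\end{equation}
for the law $\bar\rho$. The left-hand side is linear in the law, so the same inequality holds for some $\rho_R$. The slowest speed of $\rho_R$ at $(H,k)$, which is that of $\rho$ at $(RHR^T,Rk)$, is then at most $c_*$.

Now let $H=n^2I$ with $n>1$, and suppose that no direction gives a strict inequality. Then $\rho$ satisfies $D(v,e)\leq(1-c_*^2)W(v)$ for all orthonormal pairs $(v,e)$. Averaging over these pairs shows that the transverse speed of $\bar\rho$ is at least $c_*$. By (i), $\bar\rho=\rho_\sigma$, and so equality holds for every pair. In view of \eqref{WD},
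\begin{equation}
\hat B(z)+\hat d=(1-c_*^2)W(v)
\end{equation}
for all orthogonal unit vectors $v$ and $z$. Any two unit vectors $z$ have a common orthogonal $v$, so $B$ is a multiple of $I$. By \eqref{relaxed}, so is $A$. Hence $\rho=\bar\rho=\rho_\sigma$. \qed

\subsection{The verdict}

The choice $\sigma=\frac12$ in \eqref{extremal} gives
\begin{equation}
\rho_{1/2}=\frac{\rho_0}4(\lambda_2+1),
\end{equation}
which is the SUREOS material. By Theorem~\ref{optimal}, it is the unique most rigid solid with $\tau\leq\frac12$. This confirms the conclusion of \cite{Natario19} against all such rigid solids, for every compression and every direction.

There is, however, no energy condition which excludes negative Poisson ratios. If we require only that $\rho\geq0$, then \eqref{tau} gives $\tau\leq\frac23$, and the unique most rigid solid is
\begin{equation}\label{skyrme}
\boxed{\rho_{2/3}=\frac{\rho_0}6(\lambda_1+\lambda_2)}\,\,.
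\end{equation}
This is the Lagrangian of the Skyrme model \cite{Skyrme61} with a flat target, whose expression in terms of strain is due to Manton \cite{Manton87}. We call it the {\em Skyrme solid}. It has $a=0$, so it satisfies all the conditions of Proposition~\ref{energy}. In the relaxed state,
\begin{equation}
c_L^2=1,\qquad c_T^2=\frac23,\qquad \nu=-\frac12,\qquad K=\frac{\rho_0}9,\qquad G=\frac{2\rho_0}3 .
\end{equation}
The second factor in \eqref{Phiiso} is $r_1+1$ for the Skyrme solid and $r_1$ for the SUREOS material. Both transverse speeds of the Skyrme solid are therefore strictly larger in every direction and in {\em every} state, compressed or not. For example, at $H=n^2I$,
\begin{equation}\label{skyrmespeed}
c_T^2=\frac{1+n^2}{1+2n^2}>\frac12 .
\end{equation}

Two qualifications apply under tension. First, the pressure of the Skyrme solid at $H=n^2I$ is $\frac{\rho_0}6n^2(n^2-1)$. Its bulk modulus is thus negative for $n^2<\frac12$, although its speeds of sound remain real. Second, Theorem~\ref{optimal} does not extend to all stretched states. The rigid solid $\frac{\rho_0}4(\lambda_0+\lambda_1)$ has $c_T^2=1/(1+n^4)$, which exceeds \eqref{skyrmespeed} when $n^2+n^4<1$. Nevertheless, no causal isotropic material with nonnegative energy improves on the Skyrme solid in all states, even if we give up rigidity.

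\begin{proposition}\label{nonrigid}
Let $\rho\geq0$ be an isotropic law on the cone of all states, with $M>0$ and unstressed at $H=I$. Suppose that at $H=n^2I$, for all $0<n\leq1$, we have $c_L^2\leq1$ and $c_T^2\geq(1+n^2)/(1+2n^2)$. Then $c_T^2=(1+n^2)/(1+2n^2)$ for all these $n$.
\end{proposition}

\begin{proof}
Put $f(x)=\rho(xI)$. At $H=xI$ we have $W=\frac13xf'I$, and isotropy gives
\begin{equation}
x^2Q(X,X)=q_1(\tr X)^2+q_2\tr\cof X
\end{equation}
for some numbers $q_1$ and $q_2$. Thus $D(v,k)=-4q_1(v\cdot k)^2+q_2|v\times k|^2$. It follows that $q_1\leq0$ and $q_2=\frac13xf'(1-c_T^2)$. Taking $X=I$, we get
\begin{equation}\label{ode}
\frac{f''}{f'}\leq\frac{2(1-c_T^2)}x\leq\frac2{1+2x}\qquad(0<x\leq1).
\end{equation}
Since $f(1)=\rho_0$ and $f'(1)=\frac32\rho_0$, integration gives $f'(x)\geq\frac12\rho_0(1+2x)$, and then $f(0^+)\leq0$. As $f\geq0$, equality must hold throughout \eqref{ode}.
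\end{proof}

\section{Conclusions}\label{conclusions}

We defined rigidity by asking that exactly one sound wave reach the speed of light in every state and direction, with all speeds real. For materials that can be compressed indefinitely, this forces the fastest wave to be longitudinal and the energy density to be affine in the minors of the strain. The rigid solids form an eight-parameter family, and all their shocks are characteristic. For each upper bound on the transverse speed at rest, one isotropic member of this family is the most rigid under compression. A nonnegative Poisson ratio selects the SUREOS material. Nonnegative energy alone selects the Skyrme solid $\rho=\frac{\rho_0}6(\lambda_1+\lambda_2)$, whose transverse waves are faster than those of the SUREOS material in every state.

\end{document}
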